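\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ti}{\tilde}
\newcommand{\m}{\mathcal}

\title[Totally geodesic hypersurfaces and focal points]{Totally geodesic hypersurfaces, focal points and homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mendon\c ca and Mirandola studied a complete manifold $M$ containing both a submanifold $N$ without focal points and a closed totally geodesic hypersurface with finite fundamental group. We extend their theorem to infinite fundamental groups, under a condition that is necessary as well as sufficient. We also answer their question whether $N\to M$ is a homotopy equivalence and, for $\dim N\ge6$, determine the possible homotopy types of $M$. Some of them are not homotopy types of closed manifolds.
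\end{abstract}
\maketitle

\section{\bf Introduction}

Manifolds are smooth and connected unless we say otherwise. By a theorem of Frankel \cite{Fr}, a closed totally geodesic submanifold of at least half the dimension of a closed positively curved manifold carries its whole fundamental group. Mendon\c ca and Mirandola \cite{MM} found that for hypersurfaces a submanifold without focal points can play the role of curvature.

Throughout, $M^m$ is a complete Riemannian manifold, $g:N^n\to M$ is an isometric immersion of a complete manifold without focal points, $k=m-n\ge1$, and $f:\Si^{m-1}\to M$ is a totally geodesic immersion. We write $\m N_g$ and $\m N_g^1$ for the normal and unit normal bundles. Tildes denote universal covers and liftings. The starting point is the following result, quoted from \cite[Theorem B]{MM}.

\begin{theoremA}[Hermann, Bolton]
The map $\exp^\perp:\m N_g\to M$ is a covering.
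\end{theoremA}

Under a curvature hypothesis much more is known about $N$; see Guijarro and Wilhelm \cite{GW}. Without one, the strongest result we know is the main theorem of \cite{MM}.

\begin{theoremB}[{\cite[Theorem 1.3]{MM}}]
Suppose that $\Si$ is closed and $\pi_1(\Si)$ is finite. Then $N$ is compact and $\pi_1(N)$ is finite. If $k\ne2$, then $f$ is $\pi_1$-injective and $\ti f$ is an embedding. For $k=1$ it is a homotopy equivalence and $\ti\Si\cong\ti N$; for $k\ge3$ it is isotopic to the boundary of a tube about $\ti N$. If $k\ge2$, then $f(\Si)$ misses $g(N)$, $M$ is noncompact, $\pi_1(M)$ is finite, $\pi_1(f(\Si))\to\pi_1(M)$ is onto, and $\ti\Si$ is the universal cover of $\m N^1_g$. If $k=2$, then $\pi_2(\Si)$ injects into $\pi_2(M)$ with quotient $\Z$.
\end{theoremB}

Put
$$\Ga=\pi_1(M),\qquad H=g_*\pi_1(N),\qquad L=f_*\pi_1(\Si).$$
The subgroups $H$ and $L$ are defined up to conjugacy, and $H\cong\pi_1(N)$ by Theorem A. Our first theorem shows that what matters is the action of $L$ on $\Ga/H$. None of these groups need be finite. A map is called $j$-connected if it is bijective on $\pi_i$ for $i<j$ and surjective on $\pi_j$.

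\begin{theorem}\label{main}
Suppose that $\Si$ is closed and $L$ has a finite orbit in $\Ga/H$. Then $N$ is compact and $L$ is commensurable with a conjugate of $H$. Moreover:
\begin{enumerate}[(1)]
\item If $k=1$, then $f$ is $\pi_1$-injective, $\ti\Si\cong\ti N$, and $\ti f$ is an embedding and a homotopy equivalence.
\item If $k\ge2$, then $\Si$ and $\m N_g^1$ have a common finite cover, and $H\backslash\Ga/H$ is finite. In addition:
\begin{enumerate}[(a)]
\item if $k=2$, then $f$ is bijective on $\pi_i$ for $i\ge3$ and there is an exact sequence
$0\to\pi_2(\Si)\to\pi_2(M)\to\Z\to\pi_1(\Si)\to\pi_1(M)$;
\item if $k\ge3$, then $f$ is $\pi_1$-injective and $\ti f$ is a $(k-1)$-connected embedding, isotopic to the boundary of a tube about a lift of $N$.
\end{enumerate}
\item If $k\ge2$, the following are equivalent:
\begin{enumerate}[(i)]
\item every orbit of $L$ in $\Ga/H$ is finite;
\item $f(\Si)\cap g(N)=\emptyset$;
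\item $H$ has finite index in $\Ga$.
\end{enumerate}
They hold if $f$ is an embedding, or if $H$ is an intersection of subgroups of finite index.
\item If $k\ge2$ and these conditions hold, then $M$ is noncompact, and $f(\Si)$ contains the boundary $T$ of a compact topological $m$-manifold $A\subset M$ whose inclusion is a homotopy equivalence. The inclusion $T\to M$ is $(k-1)$-connected. In particular $\pi_i(f(\Si))\to\pi_i(M)$ is onto for all $i\le k-1$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
If $\pi_1(\Si)$ is finite, then (i) holds trivially, $H$ and $\Ga$ are finite, and the map $\Z\to\pi_1(\Si)$ has infinite kernel. So Theorem \ref{main} contains Theorem B. Item (4) strengthens Theorem B even in this case. The hypotheses cannot be weakened: commensurability forces a finite orbit, and (i) is equivalent to (iii). Every closed manifold occurs as $N$, by \cite[Proposition 4.1]{MM}.
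\end{remark}

We have not been able to decide one point.

\begin{question}
For $k\ge2$ and $f$ not an embedding, does one finite orbit always force all orbits to be finite?
\end{question}

Question 1.6 of \cite{MM} asks whether $g$ is a homotopy equivalence in Theorem B when $k\ge2$. As noted there, this is true for $n=0$, and the case $n=1$ does not occur. Since $g$ can be precomposed with a covering, the question has substance only when $g$ is an embedding. In that case the answer is as follows.

\begin{theorem}\label{answer}
Assume the hypotheses of Theorem B.
\begin{enumerate}[(1)]
\item If $k=2$ and $g$ is an embedding, then $\exp^\perp:\m N_g\to M$ is a diffeomorphism. Thus $g$ is a homotopy equivalence.
\item For all $n\ge2$ and $k\ge3$ there are examples in which $f$ and $g$ are embeddings and $g$ is not a homotopy equivalence.
\end{enumerate}
\end{theorem}

One might hope to repair (2) by a better choice of $N$. The next theorem shows that this is impossible, and that the only restrictions on the homotopy type of $M$ are those already found.

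\begin{theorem}\label{real}
For $n\ge6$ and a connected CW complex $K$ the following are equivalent:
\begin{enumerate}[(a)]
\item $K$ is homotopy equivalent to a manifold $M$ as in Theorem B, with $\dim N=n$ and some $k\ge2$;
\item $K$ is homotopy equivalent to a finite complex, $\pi_1(K)$ is finite, and $\ti K$ is homotopy equivalent to a closed smooth $n$-manifold.
\end{enumerate}
In (a) one can take $f$ and $g$ to be embeddings, and $N$ to be any closed smooth manifold homotopy equivalent to $\ti K$.
\end{theorem}

Our construction needs $k$ large, and we make no claim for $n\le5$.

\begin{corollary}\label{swan}
There is a manifold $M$ as in Theorem B, with $N$ an embedded sphere, that is not homotopy equivalent to any closed manifold.
\end{corollary}

Theorem \ref{main} rests on a dichotomy that needs no compactness and no hypothesis on fundamental groups. The case of an embedded hypersurface in a simply-connected manifold was treated in \cite[Theorem 1.17]{MM}.

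\begin{theorem}\label{dich}
Suppose that $f$ is proper and $f(\Si)\cap g(N)=\emptyset$. Then at least one of the following holds.
\begin{enumerate}[(I)]
\item The map $f$ is $\pi_1$-injective, $\ti f$ is an embedding, and $(\ti M,\ti f(\ti\Si))$ is diffeomorphic to $(\ti\Si\times\R,\ti\Si\times\{0\})$.
\item There is a closed subset $B\subset M-g(N)$, which is a connected noncompact topological $m$-manifold, such that $\p B\subset f(\Si)\subset B$ and the inclusion $\p B\to B$ is a homotopy equivalence. If $f$ is an embedding, then $\p B=f(\Si)$.
\end{enumerate}
In particular (I) holds whenever $M$ is compact.
\end{theorem}

Disjointness cannot be dropped; see Example \ref{ex2}.

Section 2 contains the proof of Theorem \ref{dich}, and Section 3 the proofs of Theorems \ref{main} and \ref{answer}(1). Theorem \ref{real} is proved in Section 4. Section 5 gives the remaining examples.

\section{\bf Proof of Theorem \ref{dich}}

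Let $\Pi:X\to M$ be the universal covering, and let $N_1\subset X$ be the image of a lifting $\ti g$. By Theorem A, $N_1\cong\ti N$ is embedded, its normal exponential map is a diffeomorphism onto $X$, and $H$ acts on it with quotient $N$. For $a\in\Ga$ put $N_a=aN_1$. Let $S_a$ be the unit normal bundle of $N_a$, and $r_a$ the distance to $N_a$. The geodesics $t\mapsto\exp^\perp(tv)$, with $v\in S_a$ and $t\ge0$, will be called $a$-\emph{rays}. They are the orbits of the flow $\phi^a_t$ of $\nabla r_a$.

The pull-back $\hat\Si=\{(p,x)\in\Si\times X: f(p)=\Pi(x)\}$ is properly immersed in $X$. We fix a component $F:\Si^*\to X$; the others are its translates. The covering $\Si^*\to\Si$ corresponds to the kernel of $\pi_1(\Si)\to\Ga$. Its deck group is $L$, and $F$ is $L$-equivariant.

In the next three lemmas $S\to X$ is a proper totally geodesic immersion of a hypersurface, possibly disconnected. The first is essentially \cite[Lemmas 3.1 and 3.2]{MM}.

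\begin{lemma}\label{tang}
If $S$ misses $N_a$, or if $r_a$ is bounded on $S$, then no $a$-ray is tangent to $S$. If $r_a$ is bounded on $S$ and $k\ge2$, then $S$ misses $N_a$.
\end{lemma}
\begin{proof}
The components of $S$ are complete. So a ray tangent to $S$ at some point lies entirely in the image of $S$, and along it $r_a$ takes every value in $[0,\infty)$. If $k\ge2$ and $S$ meets $N_a$, then at a common point the normal space of $N_a$ meets the tangent hyperplane of $S$ nontrivially. This gives a tangent ray.
\end{proof}

Suppose that $S$ misses $N_a$. Then $\nabla r_a$ coorients $S$. Let $\nu_a(x)$ be the number of points of $S$ mapped into the segment of $a$-ray from $N_a$ to $x$. It is finite by properness and transversality.

\begin{lemma}\label{same}
The function $\nu_a$ is locally constant off the image of $S$. If $S$ also misses $N_b$, and $\nabla r_a$, $\nabla r_b$ give the same coorientation, then $\nu_a=\nu_b$ off the image of $S$.
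\end{lemma}
\begin{proof}
Since $X$ is simply-connected and $S$ is properly immersed, the intersection number with $S$ of a path from $y$ to $x$ depends only on its endpoints. Take the path that descends an $a$-ray from $y$, runs in $N_a$, and climbs an $a$-ray to $x$. Its intersection number is $\nu_a(x)-\nu_a(y)$. This proves the first claim and shows that $\nu_a-\nu_b$ is constant. Both functions have minimum $0$, so they agree.
\end{proof}

\begin{lemma}\label{opp}
Suppose that $S$ is connected and misses $N_a$ and $N_b$, and that $\nabla r_a$, $\nabla r_b$ give opposite coorientations. Then $S$ is embedded and $(X,S)\cong(S\times\R,S\times\{0\})$.
\end{lemma}
\begin{proof}
Denote the immersion by $\iota$, and define $\Psi:S\times\R\to X$ by
$$\Psi(p,t)=\phi^a_t(\iota(p))\quad(t\ge0),\qquad \Psi(p,t)=\phi^b_{-t}(\iota(p))\quad(t\le0).$$
By transversality, $\Psi$ is an immersion on each closed half. Near $(p,0)$ the two halves go to opposite sides of the sheet through $p$. So $\Psi$ is a local homeomorphism.

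It is also proper. Indeed, if $\Psi(p,t)$ stays in a compact set and $t\ge0$, then $t\le r_a(\Psi(p,t))$ is bounded. Hence $\iota(p)$ stays in a compact set, and so does $p$. The case $t\le0$ is the same.

Thus $\Psi$ is a covering of $X$, and therefore a homeomorphism. It is a diffeomorphism on each closed half, and uniqueness of collars allows us to smooth it along $S\times\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
By hypothesis $\Si^*$ misses every $N_a$. If two of the fields $\nabla r_a$ coorient it oppositely, Lemma \ref{opp} applies. Then $\Si^*$ is simply-connected and (I) holds.

Otherwise all the $\nabla r_a$ give the same coorientation of $\Si^*$. Translating, we see that they give the same coorientation of $\hat\Si$. Apply Lemma \ref{same} to $S=\hat\Si$. The set $\hat B=\{\nu_a\ge1\}$ is then independent of $a$. It is therefore $\Ga$-invariant and misses every $N_a$.

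For $v\in S_1$ let $\tau(v)\in(0,\infty]$ be the first time at which the ray of $v$ meets $\hat\Si$. This function is lower semicontinuous because $\hat\Si$ has closed image missing $N_1$. It is upper semicontinuous by transversality. Hence
\begin{equation}\label{B}
\hat B=\{\exp^\perp(tv):v\in S_1,\ \tau(v)\le t<\infty\}
\end{equation}
is a closed subset of $X$ and a topological manifold. Its boundary is the graph of $\tau$, and $\hat B$ is homeomorphic to $\p\hat B\times[0,\infty)$.

Put $B=\hat B/\Ga$. Then $\p B\subset f(\Si)\subset B$. Every point of $B$ can be joined to $\p B$ and $f(\Si)$ is connected, so $B$ is connected. The inclusion $\p\hat B\to\hat B$ is a homotopy equivalence and $\Ga$ acts freely, so $\p B\to B$ is a homotopy equivalence too. If $B$ were compact, the fundamental class of $\p B$ would vanish in $H_{m-1}(B;\Z_2)$, which is impossible. Finally, if $f$ is an embedding, then $\p B$ is closed in $f(\Si)$, and open by invariance of domain. So $\p B=f(\Si)$.
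\end{proof}

\section{\bf Proof of Theorems \ref{main} and \ref{answer}(1)}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the notation of Section 2, and choose $\ti g$ so that $L_0=L\cap H$ has finite index in $L$. The group $L_0$ acts cocompactly on $\Si^*$ and preserves $r_1$. Hence $r_1\circ F\le R$ for some $R$, and Lemma \ref{tang} applies.

As in \cite{MM}, we project along the rays. This gives a local diffeomorphism $\rho:\Si^*\to J$, where $J=N_1$ if $k=1$ and $J=S_1$ if $k\ge2$. Since $F$ is proper and $r_1\circ F$ is bounded, $\rho$ is proper. So it is a finite covering of the connected manifold $J$. It is $L_0$-equivariant, so $J/L_0$ is compact. It follows that $N$ is compact and $[H:L_0]<\infty$. Also, the finite cover $\Si^*/L_0$ of $\Si$ finitely covers $J/H$, which is $\m N^1_g$ when $k\ge2$.

If $k\ne2$, then $J$ is simply-connected and $\rho$ is a diffeomorphism. Thus $\Si^*=\ti\Si$, and $F$ is a normal graph over $J$. This proves (1) and (2)(b).

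From now on $k\ge2$. The map $F$ is homotopic to the composite
\begin{equation}\label{bundle}
\Si^*\to S_1\to N_1\subset X.
\end{equation}
Here $\Si^*\to N_1$ is a fibre bundle whose fibre is a finite cover of $S^{k-1}$. The fibre is connected because $N_1$ is simply-connected, so it is a $(k-1)$-sphere. The homotopy sequence of this bundle gives (2)(a). It also shows that $F$ is not a homotopy equivalence.

We claim that
\begin{equation}\label{inside}
N_b\cap F(\Si^*)=\emptyset\quad\Longrightarrow\quad N_b\subset\{r_1\le R\}.
\end{equation}
Indeed, $F$ is not a homotopy equivalence, so by Lemma \ref{opp} the fields $\nabla r_1$ and $\nabla r_b$ give the same coorientation of $\Si^*$. By Lemma \ref{same}, $\nu_1=\nu_b=0$ on $N_b$. But $\rho$ is onto, so every $1$-ray meets $F(\Si^*)$ by time $R$. This proves \eqref{inside}.

As $N$ is compact, $\{r_1\le R\}=HC$ for a compact set $C$. The set $\Delta=\{c\in\Ga:cC\cap C\ne\emptyset\}$ is finite. Every $N_b$ either meets $F(\Si^*)$ or satisfies \eqref{inside}, and in both cases it meets $HC$. Since $N_b\subset bHC$, we get $b\in H\Delta H$. This completes (2).

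We turn to (3). If (i) holds, then $L\cap bHb^{-1}$ has finite index in $L$ for every $b$. So every $r_b$ is bounded on $\Si^*$, and Lemma \ref{tang} gives (ii). If (ii) holds and $x\in N_1\cap C$, then $bx\in HC$ for all $b$ by \eqref{inside}. So $\Ga=H\Delta$, which is (iii). Clearly (iii) implies (i).

A subgroup containing $H$ is a union of double cosets, so there are only finitely many such subgroups. Hence (iii) holds if $H$ is an intersection of subgroups of finite index.

Now let $f$ be an embedding, and suppose that $N_b$ meets $\Si_1=F(\Si^*)$. The translate $b\Si_1$ misses $N_b$. So $\Si_1$ and $b\Si_1$ are different components of $\Pi^{-1}(f(\Si))$, and they are disjoint. The function $\nu_b$ associated with $S=b\Si_1$ is therefore constant on $\Si_1$, and the constant is $0$ because $\Si_1$ meets $N_b$. Every $b$-ray meets $b\Si_1$ by time $R$, so $r_b\le R$ on $\Si_1$. By Lemma \ref{tang}, $\Si_1$ misses $N_b$, a contradiction. Thus (ii) holds.

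It remains to prove (4). Alternative (I) of Theorem \ref{dich} is excluded by \eqref{bundle}. So (II) holds, $M$ is noncompact, and $\tau\le R$ in \eqref{B}. The set
$$\hat A=X-\operatorname{int}\hat B=\{\exp^\perp(tv):v\in S_1,\ 0\le t\le\tau(v)\}$$
is $\Ga$-invariant, lies in $HC$, and is a deformation retract of $X$. The pair $(\hat A,\p\hat A)$ is homeomorphic to the pair formed by the normal disc and sphere bundles of $N_1$, so it is $(k-1)$-connected. Then $A=\hat A/\Ga$ and $T=\p A=\p B$ have the stated properties. The last assertion follows from $T\subset f(\Si)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{answer}(1)]
The covering $\rho:\Si^*\to S_1$ is finite, so $\pi_1(S_1)$ is finite. Suppose that there is $a\in\Ga-H$. Since $g$ is injective, $N_a$ misses $N_1$. The homotopy equivalence $N_a\to X$ then factors through $X-N_1\simeq S_1$, so $\pi_2(S_1)\to\pi_2(N_1)$ is onto. By the homotopy sequence of the circle bundle $S_1\to N_1$, the group $\Z$ injects into $\pi_1(S_1)$. This is a contradiction. Hence $H=\Ga$, and the covering in Theorem A has one sheet.
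\end{proof}

\section{\bf Proof of Theorem \ref{real}}

We look for a $\Ga$-invariant metric for which a submanifold that is \emph{not} invariant has no focal points. The first lemma reduces this to solving $|\nabla r|=1$ on a compact domain.

\begin{lemma}\label{complete}
Let a finite group $\Ga$ act freely and isometrically on a compact Riemannian manifold $D$ with boundary. Let $r:D\to[0,\infty)$ be continuous, with zero set a closed submanifold $N\subset\operatorname{int}D$. Suppose that $r$ is smooth with $|\nabla r|=1$ off $N$, and that $\nabla r$ points strictly outward along $\p D$.

Then the metric extends to a complete $\Ga$-invariant metric on $X=D\cup(\p D\times[0,\infty))$ for which $\p D\times\{1\}$ is totally geodesic and the normal exponential map of $N$ is a diffeomorphism. Moreover $(D,\p D)$ is homeomorphic to the pair of normal disc and sphere bundles of $N$.
\end{lemma}
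\begin{proof}
Near $\p D$ write the metric as $ds^2+h_s$, with $s\le0$. The graph $\m L\subset T^*\p D$ of $d(r|_{\p D})$ lies in $\{|p|_{h_0}<1\}$. Extend $h_s$ smoothly and invariantly to $s\ge0$, constant for $s\ge1/2$. We keep it so close to $h_0$ that, for some $c>0$, we have $|p|^2_{h_s}\le1-c$ on a compact neighborhood $Q$ of $\m L$ for all $s\ge0$.

Let $\lambda\ge1$ be smooth, with $\lambda(s)=1$ for $s\le0$ and $\lambda'(1)=0$. The metric $ds^2+\lambda^2h_s$ is complete and invariant, and $\{s=1\}$ is totally geodesic. We extend $r$ by solving
$$\p_sr+\m H(s,x,d_xr)=0,\qquad \m H(s,x,p)=-\sqrt{1-\lambda(s)^{-2}|p|^2_{h_s}}.$$
On $Q$ the Hamiltonian vector field of $\m H(s,\cdot)$ has $C^1$ norm at most $C\lambda(s)^{-2}$, with $C$ independent of $\lambda$. Choose $\lambda$ with $\int_0^\infty\lambda^{-2}ds$ small. By Gronwall's inequality, the flow starting on $\m L$ stays in $Q$ and is $C^1$-close to the inclusion of $\m L$ for all $s\ge0$. So the image of $\m L$ always projects diffeomorphically to $\p D$. The method of characteristics then extends $r$ smoothly to $X$, with $|\nabla r|=1$ and $\p_sr\ge\sqrt c$.

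The function $r$ is $1$-Lipschitz, and the backward gradient line from $x$ reaches $N$ in time $r(x)$. Hence $r$ is the distance to $N$, and its gradient lines are the normal geodesics. The map $\exp^\perp$ is a diffeomorphism near the zero section, and it takes the unit radial flow to the flow of $\nabla r$. So it is a diffeomorphism onto $X$. Each ray crosses $\p D$ once, transversally, which gives the last assertion.
\end{proof}

The next proposition is the main step. The action in it is not assumed to preserve the fibres or the zero section.

\begin{proposition}\label{metric}
Let $E$ be a Euclidean vector bundle over a closed manifold $N$, let $q:E\to\R$ be the squared norm, and let $\mu\ge0$ be a Morse function on $N$. Suppose that a finite group $\Ga$ acts freely on the manifold $E$ and preserves $\psi=\mu+q$. Then there are $D$ and $r$ as in Lemma \ref{complete} with $D/\Ga\simeq E/\Ga$. The zero set of $r$ is a copy of $N$, of codimension $\operatorname{rank}E+|\Ga|$, disjoint from its other translates.
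\end{proposition}
\begin{proof}
\emph{The functions.} Let $V=\R^\Ga$ be the regular representation, with orthonormal basis $e_a$ and coordinates $z_a$. The group acts diagonally on $E\times V$, whose points we write as $(x,z)$. Let $\Lambda\subset V$ consist of the points $e_a$ and the lines joining them in pairs. The set $\Lambda\cap\{|z|\ge1\}$ is a disjoint union of closed sets $\Lambda_a$, where $\Lambda_a$ consists of $e_a$ and the outer half-lines issuing from it.

Choose a partition of unity $\{\beta_a\}_{a\in\Ga}\cup\{\beta_*,\beta_0\}$ on $V$ such that:
\begin{itemize}
\item $\Ga$ permutes the $\beta_a$ and fixes $\beta_*$ and $\beta_0$;
\item the $\beta_a$ have disjoint supports, and $\beta_a=1$ near $\Lambda_a$;
\item $\beta_*$ is supported in $\{|z|<1\}$, and $\beta_0=0$ near $\Lambda$.
\end{itemize}
Put $\mu_a=\mu\circ a^{-1}$ and $q_a=q\circ a^{-1}$, so that $\psi=\mu_a+q_a$. Let $\Theta(z,\kappa)=\frac12(|z|^2/\kappa+\kappa)$. For small $\ep>0$ define
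$$U_a=\Theta(z,1+\ep\mu_a)+\tfrac\ep2q_a,\qquad U_*=\Theta(z,1+\ep\psi),\qquad U_0=\Theta(z,1)+\tfrac\ep2\psi,$$
$$U=\sum_a\beta_aU_a+\beta_*U_*+\beta_0U_0,\qquad u_b=U-z_b\quad(b\in\Ga).$$
The function $U$ is invariant and proper, and $U\ge|z|$. So $D=\{U\le2\}$ is compact and invariant.

We have $\Theta(z,\kappa)-z_b=|z-\kappa e_b|^2/2\kappa$, so $u_b\ge0$. If $u_b=0$, then $\beta_*(z)=0$ and $z$ is within $O(\ep)$ of $e_b$, where $\beta_b=1$. The zero set of $u_b$ is therefore
$$N_b=\{q_b=0,\ z=(1+\ep\mu_b)e_b\}.$$
These are disjoint copies of $N$ in $\{U<2\}$, permuted by $\Ga$.

We seek a positive definite form $G$ on covectors, defined near $D$, such that for all $b$
\begin{equation}\label{eik}
G(du_b,du_b)=2u_b,\qquad\text{and}\qquad G(dU,du_b)>0\ \text{ on }\{U=2\}.
\end{equation}
These conditions are convex in $G$ and are permuted by $\Ga$. By a partition of unity and averaging, it suffices to solve them near each point $(x,z)\in D$. The inequality need only be checked at the point itself.

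\emph{Case 1: $d_xU\ne0$.} The covectors $dU$ and $du_b$ $(b\in\Ga)$ are independent. All $u_b$ are positive, since their zeros are critical points. Complete the forms $du_b/\sqrt{2u_b}$ and $dU-\sum_bdu_b$ to a local coframe, and declare it orthonormal. This solves \eqref{eik}.

Before treating the other cases, we locate the points where $d_xU=0$. For fixed $z$ there is an $a$ such that $U$ is a function of $(\mu_a,q_a)$ with $\p U/\p q_a>0$. Here we use that $\p_\kappa\Theta>0$ when $|z|<1\le\kappa$. So $d_xU=0$ implies $q_a=0$. These points of $D$ thus lie in a compact set independent of $\ep$, on which
\begin{equation}\label{approx}
U=\tfrac12(|z|^2+1)+O(\ep),\qquad dU=z\cdot dz+O(\ep).
\end{equation}
Suppose that at such a point $G$ agrees up to $O(\ep)$ with the Euclidean form on the span of the $dz_b$. If $U=2$ there, then $|z|^2=3+O(\ep)$ and $G(dU,du_b)=|z|^2-z_b+O(\ep)>0$. So in Cases 2 and 4 only the equation in \eqref{eik} will need attention.

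\emph{Case 2: $\beta_a=1$ near $z$ for some $a$, and $d_xU=0$.} We solve the equation for $U_a$ on all of $E\times V$; by symmetry take $a=1$. Give $E$ a connection metric multiplied by $\ep$, and let $\langle\,,\rangle$ be the induced form on covectors. Put
$$\kappa=1+\ep\mu,\quad\eta=\tfrac\ep2q,\quad\sigma=\tfrac12d\kappa,\quad w=z/\kappa,\quad\omega=1-|w|^2.$$
Then $|d\eta|^2=2\eta$, $\langle\sigma,d\eta\rangle=0$ and $|\sigma|^2=O(\ep)$. For $\xi\in V$ and $\alpha\in T^*E$ define the quadratic form
\begin{align*}
G(\xi\cdot dz+\alpha)&=(\kappa-\omega|\sigma|^2)|\xi|^2+2(\xi\cdot w)\langle\sigma,\alpha\rangle+|\alpha|^2\\
&\ge|\alpha+(\xi\cdot w)\sigma|^2+(\kappa-|\sigma|^2)|\xi|^2.
\end{align*}
It is positive definite for small $\ep$. With $v=w-e_b$ we have
$$du_b=v\cdot dz+\omega\sigma+d\eta,\qquad 2u_b=\kappa|v|^2+2\eta,\qquad |v|^2-2v\cdot w=\omega.$$
Hence
$$G(du_b,du_b)=\kappa|v|^2+2\eta+\omega|\sigma|^2\bigl(-|v|^2+2v\cdot w+\omega\bigr)=2u_b.$$

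\emph{Case 3: $|z|<1$, $\beta_0=0$ near $z$, and $d_xU=0$.} Near $z$ we have $U=\beta_aU_a+(1-\beta_a)U_*$ for some $a$. Both $U_a$ and $U_*$ are functions of $(\mu_a,q_a)$ with positive partial derivatives, and they agree where $q_a=0$. So $x$ is a critical point of $\psi$. For all $z'$ near $z$, it is a nondegenerate critical point of both $U(\cdot,z')$ and $U_a(\cdot,z')$, with the same index and the same value. By the Morse lemma with parameters, a local diffeomorphism preserving the $V$-coordinate takes $U$ to $U_a$. We pull back the form of Case 2. The inequality in \eqref{eik} is vacuous here, since $U<2$.

\emph{Case 4: the remaining points.} Here $z$ lies outside a neighborhood of $\Lambda$ that is independent of $\ep$. The vectors $v_b=z-e_b$ are then nonzero and pairwise nonparallel.

We claim that the tensors $v_b\otimes v_b$ are independent. The linear relations among the $v_b$ form a space of dimension at most one, because the $e_b$ are affinely independent. If $\sum c_bv_b\otimes v_b=0$, then $(c_b\ell(v_b))_b$ is such a relation for every linear form $\ell$. So the $v_b$ with $c_b\ne0$ are all parallel. There is then at most one of them, and hence none.

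Fix a product form $G_0$ on $E\times V$, Euclidean on $V$. By \eqref{approx}, $du_b=v_b\cdot dz+O(\ep)$ and $G_0(du_b,du_b)-2u_b=O(\ep)$. By the claim and compactness, the linear map $G\mapsto(G(du_b,du_b))_b$ is onto, with a right inverse bounded uniformly in the point and in small $\ep$. The correction of least norm therefore gives a smooth local solution $G=G_0+O(\ep)$, which is positive definite.

\emph{Conclusion.} We have solved \eqref{eik} by an invariant metric. In particular $2$ is a regular value of $U$, and $r=\sqrt{2u_1}$ satisfies the hypotheses of Lemma \ref{complete}. The inclusions $N_1\to D$ and $N_1\to E\times V$ are homotopy equivalences. Hence $D/\Ga\simeq(E\times V)/\Ga\simeq E/\Ga$.
\end{proof}

It remains to produce the data of Proposition \ref{metric}. The tools are classical: Smale's handle theory \cite{Sm,Mi2}, the stable thickenings of Mazur and Wall \cite{Ma,W2}, and Wall's idea of making the top cells of a Poincar\'e complex dual to the bottom ones \cite{W3}.

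\begin{proposition}\label{morse}
Let $K$ be a finite connected complex with finite fundamental group $\Ga$. Suppose that $\ti K$ is homotopy equivalent to a closed smooth manifold $N^n$, with $n\ge6$. Then there are $E$, $\mu$ and a free $\Ga$-action as in Proposition \ref{metric}, with $\operatorname{rank}E\ge3$ and $E/\Ga\simeq K$.
\end{proposition}
\begin{proof}
For a complex or a handlebody, the superscript $(i)$ denotes the union of the cells or handles of index at most $i$. Suppose that the $i$-handles of $W$ are labelled by the $i$-cells of a complex $Y$, for all $i$. Call $h:Y\to W$ \emph{adapted} if $h(Y^{(i)})\subset W^{(i)}$ and each $i$-cell is homotopic to the core of its handle, as a map $(D^i,S^{i-1})\to(W^{(i)},W^{(i-1)})$. By induction, an adapted map restricts to homotopy equivalences $Y^{(i)}\to W^{(i)}$.

\emph{Step 1: the top cells.} Write $Y=\ti K$. We change $K$ within its homotopy type so that it is finite of dimension $n$, and so that
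$$C^{n-2}(Y)\to C^{n-1}(Y)\to C^n(Y),$$
with the bases dual to the cells, is the cellular chain complex of a finite simply-connected $2$-complex $Z$.

We have $H^i(K;\Z\Ga)=H^i(Y)=0$ for $i>n$. Since $K$ is finite, the same vanishing holds for all coefficients. So we may assume $\dim K=n$, by \cite[Theorems E and F]{W1}.

Let $\Z^w$ be the $\Ga$-module $H^n(Y)\cong\Z$. As $H^{n-1}(Y)=0$, the displayed complex is the beginning of a free resolution of $\Z^w$. So is $C_*(Z)\otimes\Z^w$, where $Z$ is the Cayley complex of a finite presentation of $\Ga$. By Schanuel's argument, two epimorphisms from free modules onto the same module become isomorphic after the source of each is added to the other and mapped to zero. Apply this successively in degrees $0,1,2$ of the two resolutions, cancelling each added summand by a copy in the next degree when there is one.

On $K$ these additions are realized by wedging on discs, with cells in consecutive dimensions between $n-3$ and $n$. On $Z$ they are realized by wedging on $\Ga$-orbits of arcs, discs and $2$-spheres. The two complexes are now isomorphic. Finally, $C_i(Y)=\pi_i(K^{(i)},K^{(i-1)})$ for $i\ge3$. So any $\Z\Ga$-basis of $C_i(Y)$ is realized by reattaching the $i$-cells, without changing the homotopy type. For $i=n-2,n-1,n$ we use the bases dual to the cells of $Z$.

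\emph{Step 2: a handle decomposition of $N$.} Let $h:Y\to N$ be a homotopy equivalence. We construct handles on $N$ and deform $h$ to an adapted map, by induction on the index $i$. Let $Q$ be the closure of $N-N^{(i-1)}$.

For $i\le2$, general position deforms the $i$-cells to disjoint discs in $(Q,\p Q)$. Their tubular neighborhoods are the $i$-handles.

For $3\le i\le n-2$, the handlebody $N^{(i-1)}$ is simply-connected and has handles of index at most $n-3$. So $\p Q$ and $Q$ are simply-connected. Also $H_j(Q,\p Q)\cong H_j(Y,Y^{(i-1)})$, which vanishes for $j<i$.

Let $3\le i\le n-3$. By Smale's theorem \cite{Sm}, $Q$ is built on $\p Q$ without handles of index less than $i$. The $i$-handles generate $H_i(Q,\p Q)$. For each $i$-cell $e$, create a cancelling pair of indices $i$ and $i+1$. Slide the new $i$-handle over the old ones until its core represents $h_*[e]$. Attach only these new $i$-handles to $N^{(i-1)}$. By the Hurewicz theorem, $\pi_i(N,N^{(i-1)})=H_i(Q,\p Q)$. So $h$ can be deformed relative to $Y^{(i-1)}$ to be adapted on $Y^{(i)}$.

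Now let $i=n-2$; we treat the last three indices together. Duality and Step 1 give
$$H_j(Q)\cong H^{n-j}(N,N^{(n-3)})\cong H^{n-j}(Y,Y^{(n-3)})\cong H_j(Z).$$
The complex $Z$ is homotopy equivalent to a wedge of $2$-spheres, and $\pi_2(Q)=H_2(Q)$. So, for a suitable orientation of $N$, these isomorphisms are induced by a homotopy equivalence $Z\to Q$. General position turns it into an adapted map to a handlebody $Q'\subset\operatorname{int}Q$. The region between $\p Q'$ and $\p Q$ is a simply-connected $h$-cobordism of dimension $n\ge6$, hence a product.

The handles of $Q'$, turned upside down, complete the decomposition of $N$. They give a basis-preserving isomorphism
$$\iota:C_*(Y,Y^{(n-3)})\to C_*(N,N^{(n-3)})$$
with the same effect on cohomology as $h$. Deform $h$ relative to $Y^{(n-3)}$ so that it respects the filtrations. Both chain complexes are free with free homology, so $\iota-h_\#=\p s+s\p$ for some chain homotopy $s$. Since $C_{j+1}(N)=\pi_{j+1}(N^{(j+1)},N^{(j)})$, we can push each $j$-cell $e$ across $s(e)$, first for $j=n-2$ and then for $j=n-1$. This changes $h_\#$ into $\iota$. By the Hurewicz theorem, $h$ is now adapted.

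\emph{Step 3: thickening.} Fix $l\ge2n+3$. Consider parallelized open $l$-manifolds $W$ with a proper, nonnegative, self-indexing Morse function and an adapted map $h$ from a given finite $n$-complex. Here $W^{(i)}$ is the sublevel set at $i+\frac12$. We claim that such a $W$ exists and is unique up to a diffeomorphism preserving the function.

For existence, suppose that $W^{(i-1)}$ has been built. General position deforms the attaching maps of the $i$-cells to disjoint embedded spheres in $\p W^{(i-1)}$. Their normal bundles are stably trivial, hence trivial. The map $\pi_{i-1}O(l-i)\to\pi_{i-1}O(l)$ is bijective. So each sphere has, up to homotopy, exactly one normal framing for which the parallelization extends over the handle. Attach the handles, and at the end add an open collar.

For uniqueness, let $\theta:W^{(i-1)}\to W'^{(i-1)}$ be a diffeomorphism that preserves the functions, preserves the parallelizations up to homotopy, and satisfies $\theta h\simeq h'$ on the $(i-1)$-skeleton. This homotopy and the adaptedness of $h,h'$ give a homotopy from the $\theta$-images of the attaching spheres to the attaching spheres of $W'$. By general position it can be deformed, with fixed ends, to an isotopy in $\p W'^{(i-1)}$. Extend this to a level-preserving isotopy supported in a collar.

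We may thus assume that the spheres correspond, and then so do their framings. Hence $\theta$ extends over the $i$-handles, preserving the functions \cite[Theorem 3.13]{Mi2}, with $\theta h\simeq h'$ on the $i$-skeleton. On each handle the parallelizations differ by an element of $\pi_iO(l)=\pi_iO(l-i)$. We remove it by composing with $(x,y)\mapsto(x,A(x)y)$ in Morse coordinates, where $A:\R^i\to O(l-i)$ is the identity outside a small ball. This map preserves $-|x|^2+|y|^2$. Above the last critical level, extend $\theta$ along the gradient flows. The claim follows.

Now take such a $W$ for $K$. Its universal cover, with the lifted $\Ga$-invariant function, is such a manifold for $Y$. Another one is the normal bundle $E$ of an embedding $N\subset\R^l$, with the function $\mu+q$, where $\mu$ is a self-indexing Morse function giving the decomposition of Step 2. Indeed $\mu+q$ has the same critical points, indices and cores as $\mu$. By uniqueness, $\ti W\cong E$ by a diffeomorphism preserving the functions. We use it to transport the action of $\Ga$ to $E$.
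\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Assume (a). By Theorem \ref{main}, $\pi_1(M)$ is finite, $\ti M$ is homotopy equivalent to the closed manifold $\ti N$, and $M$ is homotopy equivalent to the compact topological manifold $A$. Such a manifold has the homotopy type of a finite complex \cite{KS}. This gives (b).

Assume (b), and apply Propositions \ref{morse} and \ref{metric} and Lemma \ref{complete} in turn. The manifold $M=X/\Ga$ is complete and homotopy equivalent to $K$. The submanifold $N_1$ projects to an embedded copy of $N$ without focal points. The hypersurface $\Si=(\p D\times\{1\})/\Ga$ is closed, embedded and totally geodesic. Since $N$ is simply-connected and $k\ge3$, the sphere bundle $\p D$ is simply-connected. So $\pi_1(\Si)=\Ga$ is finite.
\end{proof}

\section{\bf Examples}

\begin{example}[Proof of Theorem \ref{answer}(2)]\rm
Let $D=S^n\times\{z\in\R^k:|z|\le1\}$ with the product metric, and let $\Z_2$ act by $(x,z)\mapsto(-x,-z)$. Fix $e\in\R^k$ with $0<|e|<1$, and put $r=|z-e|$. Lemma \ref{complete} gives a complete manifold $M=X/\Z_2\simeq\R P^n$. In it, $N=S^n\times\{e\}$ is embedded without focal points, and $\Si=(S^n\times S^{k-1})/\Z_2$ is embedded and totally geodesic. For $n\ge2$ and $k\ge3$ we have $\pi_1(\Si)=\Z_2$, and $g$ is not onto on $\pi_1$.

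For $k=2$ the same example has $\pi_1(\Si)$ infinite. So Theorem \ref{answer}(1) does not extend to the full setting of Theorem \ref{main}.
\end{example}

\begin{example}[Proof of Corollary \ref{swan}]\rm
The symmetric group on three letters has periodic cohomology. By Swan \cite{Sw}, it acts freely on a finite complex homotopy equivalent to a sphere $S^n$. Taking joins, we may assume $n\ge6$. Theorem \ref{real}, applied to the quotient, gives $M$ with $N=S^n$.

Suppose that $M$ were homotopy equivalent to a closed manifold. The group would then act freely on its universal cover, a closed $n$-manifold homotopy equivalent to $S^n$. Milnor \cite{Mi1} proved that in a finite group with such an action every involution is central. This fails for the symmetric group on three letters.
\end{example}

\begin{example}\label{ex2}\rm
Let $M=S^2\times S^1$ with the product metric, let $N=S^2\times\{p\}$, and let $\Si$ be the product of the equator with $S^1$. Then $N$ has no focal points and $\Si$ is totally geodesic. But $M$ is compact and $f$ is not $\pi_1$-injective. So neither alternative of Theorem \ref{dich} holds, and its disjointness hypothesis is needed.
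\end{example}

\end{document}
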